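# Optimal Deformation Stability Exponents for Deep Convolutional Feature Extractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiatowski and Bölcskei bounded the deformation error of general convolutional feature extractors on $R$-band-limited signals by a quantity linear in $R$. For networks with wavelet-like filters we prove a bound that holds for all finite-energy signals and all Lipschitz deformations. Applied to scattering networks, it establishes Mallat's stability theorem at the Lipschitz endpoint, which Nicola and Trapasso left open. We then disprove, for every wavelet bank in Mallat's class and in every dimension, the depth-independent $L^2$ bound that they proposed. Finally, for smooth band-limited wavelets we determine the growth exponents of the stability constant. In the depth $N$ the constant grows like $N^{1-o(1)}$ for Lipschitz deformations and like $\sqrt N$ for $C^{1,\alpha}$ deformations. In the bandwidth it grows like $(\log R)^{1-o(1)}$ and $(\log R)^{1/2-o(1)}$, respectively.

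## I. Introduction

A useful feature extractor $\Phi$ should change little when its input $f$ is replaced by a slightly warped version

$$(F_{\tau,\omega}f)(x)=e^{2\pi i\omega(x)}f(x-\tau(x)),\qquad F_\tau:=F_{\tau,0}.$$

The main theorem of Wiatowski and Bölcskei [2, Theorem 2] states that, for a large class of deep convolutional neural networks (DCNNs) and for $R$-band-limited $f$,

$$\|\Phi(F_{\tau,\omega}f)-\Phi(f)\|\le C(R\|\tau\|_\infty+\|\omega\|_\infty)\|f\|. \tag{1}$$

Its proof uses only that $\Phi$ is non-expansive, so it cannot show that the features are more stable than the signal. Mallat's theorem [1] does show this for wavelet scattering networks, but it needs two derivatives of $\tau$ and a norm of $f$ that depends on the network. Nicola and Trapasso [3] identified the bound one would ideally have,

$$\|\Phi(F_\tau f)-\Phi(f)\|\le C(\|\tau\|_\infty+\|D\tau\|_\infty)\|f\|,\qquad f\in L^2(\mathbb R^d), \tag{2}$$

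and left it open, as well as the Lipschitz case of Mallat's theorem.

**Contributions.** We settle both questions. Theorem 1 is a stability bound for Lipschitz deformations in the framework of [2]. It allows layer-dependent wavelet-like filters, pointwise non-linearities, and pooling. Theorem 3 shows that (2) is false. Theorems 2–4 determine what replaces it. For smooth band-limited wavelets, the best constant in (2) obeys the following bounds, up to constant factors. In the second row, $\|D\tau\|_\infty$ is replaced by $\Vert D\tau\Vert_{C^\alpha}$.

| Deformation | Depth $N$, all $f\in L^2$ | Infinite depth, bandwidth $R$ |
|---|---|---|
| Lipschitz | between $N/\log^{15}N$ and $N$ | between $\log R/(\log\log R)^{14}$ and $\log R$ |
| $C^{1,\alpha}$ | $\sqrt N$ | between $\sqrt{\log R/\log\log R}$ and $\sqrt{\log R}$ |

**Notation.** We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^d)$, for the $\ell^2$-sum of such norms over a family, and for operator norms. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$, and $L^2_R$ consists of the $f$ with $\operatorname{supp}\hat f\subseteq B_R(0)$. Translation is $T_yf=f(\cdot-y)$. The Lipschitz constant of $\tau$ is $\|D\tau\|_\infty$. For $0<\alpha<1$, we let $[D\tau]_\alpha$ be the Hölder seminorm and $\|D\tau\|_{C^\alpha}=\|D\tau\|_\infty+[D\tau]_\alpha$.

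Throughout, $\tau$ is bounded and $\|D\tau\|_\infty\le1/2$, which follows from the Jacobian condition in [2]. Constants $c,C>0$ depend only on $d$, $\alpha$, and the filters, and $a\asymp b$ means $ca\le b\le Ca$.

## II. Scattering networks

We call $g\in C^2(\mathbb R^d)$ a *$\kappa$-atom of scale $s>0$* if

$$|D^\gamma g(x)|\le\kappa s^{-d-|\gamma|}(1+|x|/s)^{-d-2},\qquad|\gamma|\le2 .$$

**Definition 1.** A *wavelet bank* consists of $\kappa$-atoms $\chi,\psi^1,\dots,\psi^m$ of scale 1 such that the functions $g_{(j,i)}=2^{jd}\psi^i(2^j\cdot)$ satisfy

$$|\hat\chi|^2+\sum_{j\ge1}\sum_i|\hat g_{(j,i)}|^2=1 .$$

The bank is *smooth band-limited* if $\hat\chi,\hat\psi^i$ are real-valued, belong to $C_c^\infty$, and $0\notin\operatorname{supp}\hat\psi^i$.

For a path $q=(\lambda_1,\dots,\lambda_n)$ put $U[q]f=|\cdots||f*g_{\lambda_1}|*g_{\lambda_2}|\cdots*g_{\lambda_n}|$. Let $U^nf$ be the family of these functions over all paths of length $n$, with $U^0f=f$. The features in layer $n$ are $\Phi^n(f)=\chi*U^nf$. We write $\Phi^{\le N}$ for the layers $0,\dots,N$ together, and $\Phi=\Phi^{\le\infty}$.

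Definition 1 covers the filters of [1], [3]. Their output scale $2^J$ is reduced to 1 by a dilation, which replaces $\|\tau\|_\infty$ by $2^{-J}\|\tau\|_\infty$ and $R$ by $2^JR$. Their convention for real signals is converted to ours by splitting each $\psi$ into $\psi/\sqrt2$ and $\bar\psi/\sqrt2$, which leaves feature distances unchanged.

Mallat [1, Theorem 2.12] proved

$$\|\Phi(F_\tau f)-\Phi(f)\|\le C\,\mathcal K(\tau)\sum_{n\ge0}\|U^nf\|, \tag{3}$$

where $\mathcal K(\tau)$ is the sum of $\|\tau\|_\infty$, of $\|D\tau\|_\infty$ times a logarithmic factor, and of $\|D^2\tau\|_\infty$. Nicola and Trapasso [3] replaced $\|D^2\tau\|_\infty$ by $[D\tau]_\alpha$ and showed instability below Lipschitz regularity. For Lipschitz $\tau$ and $f\in L_R^2$ they obtained a bound growing like $R^\varepsilon$, assuming logarithmic growth of the sum in (3). That sum is infinite on a dense subset of $L^2$ [9].

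Extensions of (1) to other signal classes appear in [4], [5]. A bound linear in the depth is known for convolutional kernel networks with one scale per layer [6]. Getter and Trapasso [7] found the Sobolev thresholds for wave-packet filters thinner than wavelets. For those filters $L^2$ stability already fails in the first layer, so some restriction on the filters is necessary.

## III. Regular deep convolutional feature extractors

In the framework of [2], layer $n$ is specified by a module $(\Psi_n,M_n,P_n)$ and a pooling factor $S_n\ge1$. The frame $\Psi_n$ has atoms $\chi_{n-1}$ and $g_\lambda$, $\lambda\in\Lambda_n$, and upper bound $B_n$. The operators $M_n,P_n$ fix $0$ and have Lipschitz constants $L_n,R_n$. Signals are propagated by

$$U_n[\lambda]u=S_n^{d/2}\,\big(P_nM_n(u*g_\lambda)\big)(S_n\,\cdot).$$

As before, $U^nf$ collects the propagated signals in layer $n$, and $\Phi^n(f)=\chi_n*U^nf$.

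The module-sequence is *admissible* if $\max\{B_n,B_nL_n^2R_n^2\}\le1$ for all $n$. Then each layer map $u\mapsto(\chi_{n-1}*u,(U_n[\lambda]u)_\lambda)$ is non-expansive. Hence $\Phi$ is non-expansive and $\|U^nf\|$ is non-increasing [2, Proposition 4 and its proof].

**Definition 2.** A family of $\kappa$-atoms is *$\kappa$-regular* if at most $\kappa$ of them have their scale in any interval $[2^j,2^{j+1})$. An admissible module-sequence is *$\kappa$-regular* if, for every $n$,

- the atoms of $\Psi_n$ form a $\kappa$-regular family;
- $M_n$ acts pointwise, with $L_n\le\kappa$;
- $P_n$ is the identity or convolution with a $\kappa$-atom.

No algebraic relation among the atoms is required. Scattering networks are regular. Our basic tool is the following estimate.

**Proposition 1.** *Let $Wu=(g_\lambda*u)_\lambda$ for a $\kappa$-regular family, and suppose $\|W\|\le\kappa$. Then*

$$\|WF_\tau-F_\tau W\|\le C(d,\kappa)\|D\tau\|_\infty .$$

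*Proof.* See Appendix A.

This is an estimate of the type of Calderón's commutator theorem [11]. Conjugation by the deformation flow is also used in [7]. Chung [8] applies the $T(1)$ theorem to the first-order deformation defect of a dyadic-shift network. Related square functions for bi-Lipschitz maps are studied in [13].

## IV. Stability properties of the feature extractor

### A. Lipschitz deformations

**Theorem 1.** *For every $\kappa$-regular module-sequence, every $f\in L^2(\mathbb R^d)$, and $0\le m\le N\le\infty$,*

$$\begin{aligned}\Big(\sum_{n=m}^N\|\Phi^n(F_{\tau,\omega}f)-\Phi^n(f)\|^2\Big)^{1/2}\le C\bigg[&\|D\tau\|_\infty\sum_{n=0}^N\|U^nf\|+\|\omega\|_\infty\|f\|\\&+\|\tau\|_\infty\Big(\sum_{n=m}^N\frac{\|\nabla\Phi^n(f)\|^2}{(S_1\cdots S_n)^2}\Big)^{1/2}\bigg],\end{aligned}$$

*where $C$ depends only on $d$ and $\kappa$.*

*Proof.* See Appendix B.

Under the decay condition $|\hat\chi_n(\xi)||\xi|\le K$ of [2], the case $m=N=n$ gives

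$$\|\Phi^n(F_{\tau,\omega}f)-\Phi^n(f)\|\le C\Big((n+1)\|D\tau\|_\infty+\frac{K\|\tau\|_\infty}{S_1\cdots S_n}+\|\omega\|_\infty\Big)\|f\|.$$

For regular networks this extends the vertical translation invariance of [2, Theorem 1] to deformations, and it involves no bandwidth. For any wavelet bank, Theorem 1 gives (3) with

$$\mathcal K(\tau)=\|\tau\|_\infty+\|D\tau\|_\infty .$$

This is the Lipschitz endpoint, and it also removes the logarithmic factor in [1], [3].

### B. Smoother deformations and band-limited signals

In this subsection the wavelet bank is smooth band-limited. Let $W_j$ denote convolution with the atoms $g_{(j,i)}$, $1\le i\le m$. The next result says that the energy spends only boundedly many layers at each scale.

**Proposition 2.** *For $f\in L^2$, $j\ge1$, and $l\ge0$,*

$$\sum_{n\ge l}\|W_jU^nf\|^2\le C\int\min\{1,4^{-j}|\xi|^2\}\,|\widehat{U^lf}(\xi)|^2d\xi. \tag{4}$$

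*The same holds for periodic functions of $x_1$, with mean-square norms and Fourier series. If $\|\nabla f\|\le2\pi R\|f\|$ and $i\in\mathbb N$, then*

$$\|U^nf\|\le2^{-i}\|f\|\quad\text{for }n\ge Ci(\log(2+R)+i). \tag{5}$$

*Proof.* See Appendix C.

The proof uses the positivity and modulation argument of [1], [9], [10].

**Theorem 2.** *For $f\in L^2$ and $N\le\infty$, the error $\|\Phi^{\le N}(F_\tau f)-\Phi^{\le N}(f)\|$ is at most $C\|\tau\|_\infty\|f\|$ plus*

$$C\min\Big\{\|D\tau\|_\infty\sum_{n=0}^N\|U^nf\|,\ \ \|D\tau\|_{C^\alpha}\sum_{n=0}^N\frac{\|U^nf\|}{\sqrt{n+1}}\Big\}.$$

**Corollary 1.** *Let $\ell=N+1$ for general $f\in L^2$, or $\ell=\log(2+R)$ for $f\in L^2_R$ and any $N\le\infty$. Then*

$$\|\Phi^{\le N}(F_{\tau,\omega}f)-\Phi^{\le N}(f)\|\le C\Big(\|\tau\|_\infty+\|\omega\|_\infty+\min\big\{\ell\|D\tau\|_\infty,\sqrt\ell\,\|D\tau\|_{C^\alpha}\big\}\Big)\|f\|.$$

*Proof.* Both statements are proved in Appendix D.

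For a fixed deformation, the growth $R$ in (1) and $R^\varepsilon$ in [3] thus becomes $\log R$, or $\sqrt{\log R}$ if $\tau\in C^{1,\alpha}$. The square root appears because the error created in one layer is almost orthogonal to the errors inherited from earlier layers. An analogous cancellation underlies the Fisher information bounds for quantum channels in [14].

### C. Lower bounds

**Theorem 3.** *For every wavelet bank there is a field $\tau_*\in C_c^\infty(\mathbb R^d,\mathbb R^d)$ with the following property. For all small $\varepsilon>0$ there is a real $f\in L^2_R$ with $\|f\|=1$ and $\log R\le C\varepsilon^{-2}\log(1/\varepsilon)$ such that*

$$\|\Phi(F_{\varepsilon\tau_*}f)-\Phi(f)\|\ge c .$$

*If the bank is smooth band-limited, this also holds for $\Phi^{\le N}$ with $N=\lceil C\varepsilon^{-2}\rceil$.*

*Proof.* See Appendix F.

Hence (2) is false. It remains false with any modulus of continuity of any $C^k$ norm of $\tau$ on the right-hand side. The signal is essentially the indicator function of a Cantor-type set, and the deformation is a dilation on its support.

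One might expect the square root to persist for Lipschitz deformations. It does not.

**Theorem 4.** *Let the wavelet bank be smooth band-limited. For all large $R$ there are a real $f\in L^2_R\setminus\{0\}$ and $\tau\ne0$ with*

$$\|\Phi(F_\tau f)-\Phi(f)\|\ge\frac{c\log R}{(\log\log R)^{14}}\,(\|\tau\|_\infty+\|D\tau\|_\infty)\|f\|.$$

*For all large $N$ there are a real $f\in L^2\setminus\{0\}$ and $\tau\ne0$ for which the same inequality holds for $\Phi^{\le N}$, with the factor $cN/\log^{15}N$.*

*Proof.* See Appendix G.

## V. Final remarks and outlook

The Lipschitz condition suffices for stability, but Hölder continuity of $D\tau$ halves the growth exponent in the depth and in $\log R$. We have not removed the lower-order logarithmic gaps in three of the four entries of the table. Theorem 1 and the failure of (2) hold for all wavelet banks. Theorems 2 and 4 are proved only for smooth band-limited ones.

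## Appendix A. Proof of Proposition 1

We use the $T(1)$ theorem for square functions of Christ and Journé [12]. Let $\Theta_s$, $s>0$, be integral operators with kernels satisfying

$$|k_s(x,y)|+s|\nabla_{x,y}k_s(x,y)|\le as^{-d}(1+|x-y|/s)^{-d-1}.$$

Suppose that $\int_0^{r}\int_Q|\Theta_s1|^2dx\,ds/s\le a^2|Q|$ for every cube $Q$, where $r$ is its side length. Then $\int_0^\infty\|\Theta_su\|^2ds/s\le C_da^2\|u\|^2$.

*Step 1: vector fields.* For a smooth bounded Lipschitz field $v$, put $A=v\cdot\nabla+\frac12\operatorname{div}v$. Integration by parts shows that $u\mapsto g*(Au)-A(g*u)$ has kernel

$$\nabla g(x-y)\cdot(v(y)-v(x))-\tfrac12g(x-y)\big(\operatorname{div}v(x)+\operatorname{div}v(y)\big). \tag{6}$$

We claim that $\|[W,A]\|\le C\|Dv\|_\infty$. The second term of (6) obeys this bound because $W$ is bounded.

For $g=g_\lambda$, the first term defines an operator $\Theta_\lambda$. Its kernel satisfies the above estimate at the scale $s_\lambda$ of $g_\lambda$, with $a=C\|Dv\|_\infty$. Moreover $\Theta_\lambda1=g_\lambda*\operatorname{div}v$. Given $Q$, split $\operatorname{div}v$ into its parts on and off $3Q$. Boundedness of $W$ controls the first part. The second contributes at most $C\|Dv\|_\infty(s_\lambda/r)^2$ on $Q$. Therefore

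$$\sum_{s_\lambda\le2r}\int_Q|\Theta_\lambda1|^2\le C\|Dv\|_\infty^2|Q|.$$

Divide the atoms into boundedly many families with at most one atom per dyadic interval of scales. Set $\Theta_s=\Theta_\lambda$ on the interval containing $s_\lambda$, and $\Theta_s=0$ on unused intervals. The $T(1)$ theorem proves the claim.

*Step 2: deformations.* Put $\varepsilon=\|D\tau\|_\infty$. Mollifications of $\tau$ give strongly convergent deformation operators, so we may take $\tau$ smooth. For $0\le t\le1$, let $\phi_t=\mathrm{id}-t\tau$ and define the unitary operator

$$\tilde F_tu=(\det D\phi_t)^{1/2}\,u\circ\phi_t .$$

Let $A_t$ be the operator $A$ for $v_t=\tau\circ\phi_t^{-1}$, which satisfies $\|Dv_t\|_\infty\le2\varepsilon$. Differentiation on test functions gives $\partial_t\tilde F_t=-\tilde F_tA_t$. Thus $W^{(t)}=\tilde F_tW\tilde F_t^{-1}$ satisfies

$$\partial_tW^{(t)}=\tilde F_t[W,A_t]\tilde F_t^{-1},\qquad\|\partial_tW^{(t)}\|\le C\varepsilon. \tag{7}$$

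Hence $\|\tilde F_1W-W\tilde F_1\|\le C\varepsilon$. Since $\|\tilde F_1-F_\tau\|\le C\varepsilon$, the proposition follows. ∎

## Appendix B. Proof of Theorem 1

Since $\Phi$ is non-expansive and $\|F_{\tau,\omega}f-F_\tau f\|\le C\|\omega\|_\infty\|f\|$, we may assume $\omega=0$. Put $\varepsilon=\|D\tau\|_\infty$ and

$$\tau_n(x)=\frac{\tau(S_1\cdots S_nx)}{S_1\cdots S_n},\qquad F_n=F_{\tau_n}.$$

All $\tau_n$ have Lipschitz constant $\varepsilon$. Define

$$d_n=U^nF_\tau f-F_nU^nf,\qquad o_n=\Phi^n(F_\tau f)-F_n\Phi^n(f),\qquad X_n^2=\|d_n\|^2+\sum_{l<n}\|o_l\|^2 .$$

The pointwise non-linearity commutes with $F_n$, and the pooling dilation converts $F_n$ into $F_{n+1}$. By Proposition 1, the filter bank and $P_{n+1}$ commute with $F_n$ up to $C\varepsilon$ in norm. So the layer map sends $F_nU^nf$ to within $C\varepsilon\|U^nf\|$ of $(F_n\Phi^n(f),F_{n+1}U^{n+1}f)$. As that map is non-expansive,

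$$(\|o_n\|^2+\|d_{n+1}\|^2)^{1/2}\le\|d_n\|+C\varepsilon\|U^nf\|.$$

This gives $X_{n+1}\le X_n+C\varepsilon\|U^nf\|$, with $X_0=0$. Finally,

$$\Phi^n(F_\tau f)-\Phi^n(f)=o_n+(F_n-\mathrm{Id})\Phi^n(f).$$

Integrating $\partial_th(x-t\tau_n(x))$ over $t\in[0,1]$ and changing variables gives $\|F_nh-h\|\le C\|\tau_n\|_\infty\|\nabla h\|$. Summing over $m\le n\le N$ completes the proof. ∎

## Appendix C. Proof of Proposition 2

Choose an even Schwartz function $\varphi\ge0$ with $\int\varphi=1$ and $\hat\varphi\ge0$, such that $\operatorname{supp}\hat\varphi$ is a small ball disjoint from all $\operatorname{supp}\hat\psi^i$. Set

$$Q_j(u)=\int2^{jd}\varphi(2^jy)\langle u,T_yu\rangle\,dy=\int\hat\varphi(2^{-j}\xi)|\hat u(\xi)|^2d\xi .$$

Since $|\langle u,T_yu\rangle|\le\langle|u|,T_y|u|\rangle$, we have for every $\eta\in\mathbb R^d$

$$Q_j(|u|)\ge\int\hat\varphi(2^{-j}(\xi-\eta))|\hat u(\xi)|^2d\xi .$$

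Taking $\eta=0$ gives $Q_j(|u|)\ge Q_j(u)$. If $u$ is the output of a filter $g_{(j,i)}$, then $Q_j(u)=0$, while averaging over $|\eta|\le C2^j$ gives $Q_j(|u|)\ge c\|u\|^2$.

Put $Q_j^\perp=\|\cdot\|^2-Q_j\ge0$. Summing over all filters and paths, and using the Littlewood–Paley identity, we get

$$Q_j^\perp(U^{n+1}f)+c\|W_jU^nf\|^2\le Q_j^\perp(U^nf).$$

This telescopes to (4), because $1-\hat\varphi(\xi)\le C\min\{1,|\xi|^2\}$. The argument applies verbatim to periodic functions.

For (5), let $\|f\|=1$, and let $n_i$ be the first $n$ with $\|U^nf\|\le2^{-i}$. The modulus does not increase gradients, so $\|\nabla U^nf\|\le2\pi R$. Summing (4) over $j$ gives

$$\sum_{n>n_i}\|U^nf\|^2\le C\sum_{j\ge1}\min\{4^{-i},4^{-j}R^2\}\le C4^{-i}(\log(2+R)+i).$$

The terms with $n<n_{i+1}$ exceed $4^{-i-1}$. Hence $n_{i+1}-n_i\le C(\log(2+R)+i)$, which proves (5). ∎

## Appendix D. Proof of Theorem 2 and Corollary 1

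As $\hat\chi$ has compact support, $\sum_n\|\nabla\Phi^n(f)\|^2\le C\|f\|^2$. The first bound in Theorem 2 therefore follows from Theorem 1.

For the second, we may take $\tau$ smooth and use the notation of Appendix A. Here $W$ is the full bank including $\chi$, so it is an isometry. Put

$$u_n=U^nf,\qquad a_n=\|u_n\|,\qquad\Sigma_N=\sum_{n\le N}\frac{a_n}{\sqrt{n+1}},$$

$$\Gamma=\sum_{j\ge0}2^{-j\alpha}\Gamma_j,\qquad\Gamma_j(x)=2^{jd}(1+2^j|x|)^{-d-1}.$$

*Step 1: a smoothing estimate.* Identify each atom $g$ with its convolution operator. These operators are self-adjoint, since $\hat g$ is real, and $\sum g^2=\mathrm{Id}$. We obtain the IMS-type localization formula (cf. [15])

$$W^*[W,A]=A-\sum gAg=\tfrac12\sum[g,[g,A]].$$

If $v$ is affine, (6) is a convolution kernel, so the double commutator vanishes. To evaluate its kernel at $(x,y)$, we may thus subtract from $v$ its first-order Taylor polynomial at $x$. Then $|Dv(z)|\le[Dv]_\alpha|z-x|^\alpha$. By (6) and rapid decay, an atom of scale $2^{-j}$ contributes at most $C[Dv]_\alpha2^{-j\alpha}\Gamma_j(x-y)$. Hence

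$$|W^*[W,A]u|\le C[Dv]_\alpha\,\Gamma*|u|.$$

Now write

$$W^*(W^{(1)}-W)=\int_0^1(W^{(t)})^*\partial_tW^{(t)}dt+\int_0^1(W-W^{(t)})^*\partial_tW^{(t)}dt .$$

By (7), the first integrand is $\tilde F_tW^*[W,A_t]\tilde F_t^{-1}$ and the second has norm at most $C\varepsilon^2$. We have $[Dv_t]_\alpha\le C[D\tau]_\alpha$. Also $\Gamma(x-y)$ changes by a bounded factor under bi-Lipschitz changes of variables. It follows that

$$\|W^*(W^{(1)}-W)\tilde F_1u_n\|\le b_n:=C\varepsilon^2a_n+C[D\tau]_\alpha\|\Gamma*|u_n|\|. \tag{8}$$

*Step 2: summation over layers.* Since $|\hat\Gamma(\xi)|\le C(1+|\xi|)^{-\alpha}$,

$$\|\Gamma*u\|^2\le C\|\chi*u\|^2+C\sum_j4^{-j\alpha}\|W_ju\|^2 .$$

For $n\ge1$ we have $u_n\ge0$, so (4) gives $\sum_{n\ge l}\|\Gamma*|u_n|\|^2\le Ca_l^2$ for $l\ge1$. Apply Cauchy–Schwarz on the blocks $l\le n<2l$, with $l$ a power of two, and use that $a_n$ is non-increasing. This yields

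$$\sum_{n\le N}\|\Gamma*|u_n|\|+\Big(\sum_{n\le N}a_n^2\Big)^{1/2}\le Ca_0+C\sum_{l=2^i\le N}\sqrt l\,a_l\le C\Sigma_N. \tag{9}$$

*Step 3: the recursion.* Define $d_n,o_n,X_n$ as in Appendix B, with $\tilde F_1$ in place of $F_\tau$ and of every $F_n$. Since $\tilde F_1$ commutes with the modulus,

$$\|o_n\|^2+\|d_{n+1}\|^2\le\|Wd_n-(W^{(1)}-W)\tilde F_1u_n\|^2\le\|d_n\|^2+2b_n\|d_n\|+C\varepsilon^2a_n^2 .$$

Summing and solving the quadratic inequality for $\max_{n\le N+1}X_n$ gives

$$X_{N+1}\le2\sum_{n\le N}b_n+C\varepsilon\Big(\sum_{n\le N}a_n^2\Big)^{1/2}.$$

If $N\le\varepsilon^{-2}$, then $\varepsilon^2\sum_{n\le N}a_n\le2\varepsilon\Sigma_N$. So (8) and (9) give $X_{N+1}\le C\|D\tau\|_{C^\alpha}\Sigma_N$.

If $N>N_0=\lfloor\varepsilon^{-2}\rfloor$, use this bound up to layer $N_0$. The later layers contribute at most

$$\|U^{N_0+1}\tilde F_1f\|+a_{N_0+1}\le X_{N_0+1}+2a_{N_0},$$

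and $a_{N_0}\le\Sigma_{N_0}/\sqrt{N_0+1}\le\varepsilon\Sigma_N$.

It remains to note that $\|\tilde F_1f-F_\tau f\|\le C\varepsilon\|f\|$ and $\|(\tilde F_1-\mathrm{Id})\Phi(f)\|\le C(\|\tau\|_\infty+\varepsilon)\|f\|$. This proves Theorem 2.

For Corollary 1, use $a_n\le\|f\|$ in the first case. In the second, (5) gives $\sum a_n\le C\ell\|f\|$ and $\Sigma_\infty\le C\sqrt\ell\|f\|$. The term $\omega$ is handled as in Appendix B. ∎

## Appendix E. Scattering of multiscale step functions

We reduce the scattering of certain step functions to a discrete cascade resembling Haar scattering [16]. The wavelet bank is arbitrary.

Extend the atoms $g_{(j,i)}$ to all $j\in\mathbb Z$. Definition 1 implies $|\hat\chi(0)|=1$ and $|\hat\psi^i(\xi)|\le C\min\{|\xi|,|\xi|^{-1}\}$. It also implies $\sum_{j\in\mathbb Z,i}|\hat g_{(j,i)}(\xi)|^2=1$ for $\xi\ne0$.

For a periodic function $h$ of $x_1$ we use mean-square norms. Let $\sigma_q(h)$ be the mean of $U[q]h$, where $q$ is any path with scale indices in $\mathbb Z$, including the empty path $e$. By Parseval's identity, $\sigma$ is non-expansive into $\ell^2$.

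Let $h_{p,\theta}$ be the $\theta$-periodic extension of $1_{[0,p\theta)}$. All periods $\theta$ lie in a fixed interval $[c_0,1/c_0]$, and constants may depend on $c_0$. Fix a large $Z=2^k$ and put $L=\lfloor Z^{1/24}\rfloor$. Let $\mathcal P$ be the set of paths of length at most $L$ whose scale indices satisfy $|j|\le k/4$.

**Lemma 1.** *For $h=h_{p,\theta}$ we have $\|\sigma(h)\|=\|h\|$ and $\sum_{q\notin\mathcal P}\sigma_q(h)^2\le CZ^{-1/48}$.*

*Proof.* The argument is a periodic counterpart of one in [17]. Let $0\le u\le1$ be a mollification of $h$ with $\|u-h\|^2\le CL^{-1/2}$ and $\|u'\|^2\le CL^{1/2}$. Let $e_l$ and $s_l$ be the sums of $\|U[q]u\|^2$ and $\sigma_q(u)^2$ over paths of length $l$ with $|j|\le k/4$.

The corresponding sum of $\|(U[q]u)'\|^2$ is at most $\|u'\|^2$. The decay of $\hat\psi^i$ therefore gives

$$0\le e_l-s_l-e_{l+1}\le CZ^{-1/2}\|u'\|^2 .$$

The Fourier coefficients of a non-negative function are bounded by its mean. Splitting them at the harmonic $L^{1/2}$ gives $e_l\le3L^{1/2}s_l+C\|u'\|^2/L$. Since $\sum s_l\le1$ and $e_l$ is non-increasing, $e_L\le CL^{-1/2}$. Consequently

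$$\|u\|^2-\sum_{q\in\mathcal P}\sigma_q(u)^2\le CL^{-1/2}.$$

Non-expansiveness gives the tail bound for $h$. Letting $Z\to\infty$ gives the norm identity. ∎

A *geometry* is a sequence of partitions of an interval $[0,\theta_0]$ into cells. A cell of generation $\ell\le M$ carries a word $(\beta_1,\dots,\beta_\ell)$ of bits, and generation 0 is the whole interval. Each cell of generation $\ell-1$ consists of an integer number of periods of length $\theta_\ell Z^{-\ell}$. The first fraction $p_\ell$ of each period is a cell with $\beta_\ell=1$, and the rest is a cell with $\beta_\ell=0$. Here $\theta_\ell$ and $p_\ell\in[Z^{-1/100},3/4]$ may depend on $\beta_1,\dots,\beta_{\ell-1}$.

We identify cells with their products with $[0,1]^{d-1}$, and write $Q_0$ for the cell of generation 0. A function $f\ge0$ on $\{0,1\}^M$ then defines a step function $f^\#$ supported on $Q_0$.

For a function $u$ of $\beta_1,\dots,\beta_\ell$, let $u_{(1)},u_{(0)}$ be its restrictions to $\beta_\ell=1,0$. Put $\partial_\ell u=u_{(1)}-u_{(0)}$ and

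$$(G_\ell u)_e=p_\ell u_{(1)}+(1-p_\ell)u_{(0)},\qquad(G_\ell u)_q=\sigma_q(h_{p_\ell,\theta_\ell})\,\partial_\ell u\quad(q\ne e).$$

By Lemma 1, $G_\ell$ is an isometry for the law of the bits under normalized Lebesgue measure. Let $\mathcal Sf$ be the result of applying $u\mapsto|G_\ell u|$ componentwise for $\ell=M,\dots,1$. It is a sequence of numbers indexed by $(q_M,\dots,q_1)$.

To $(q_M,\dots,q_1)\in\mathcal P^M$ associate the concatenated network path, with the scale indices of $q_\ell$ increased by $k\ell$. Different tuples give different paths. Let $\mathcal R$ select the features on these paths, with value zero for tuples outside $\mathcal P^M$.

**Lemma 2.** *We have*

$$\|\mathcal R\Phi(f^\#)-\mathcal Sf\otimes(\chi*1_{Q_0})\|\le CMZ^{-1/200}\|f^\#\|.$$

*Moreover, $f^\#$ is within $CZ^{-1/2}\|f^\#\|$ of a real function in $L^2_R$, where $R=Z^{M+2}$.*

*Proof.* Fix $\ell$. Consider $u=\sum_Q1_Qh_Q$, where $Q$ runs over the cells of generation $\ell-1$ and $h_Q$ is a function of $x_1$ with the period attached to $Q$. Let $W_+$ comprise the atoms with $|j-k\ell|\le k/4$. Let $W_-$ comprise $\chi$ and the atoms with $1\le j\le k(\ell-1)+k/4$. We claim that

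$$\Big\|W_+u-\sum_Q1_QW_+h_Q\Big\|+\Big\|W_-\Big(u-\sum_Q1_Q\sigma_e(h_Q)\Big)\Big\|\le CZ^{-1/8}\|u\|. \tag{10}$$

For the first term, truncate the kernel of $W_+$ to $|x|\le D=Z^{1/2-\ell}$. The discarded part has $L^1(\ell^2)$ norm at most $CZ^{-1/2}$. After truncation, the two expressions agree outside the $D$-neighborhood of the cell boundaries.

Cells have length at least $cZ^{1-\ell-1/100}$, and $D$ exceeds the periods. Hence the $2D$-neighborhood of the boundaries carries at most a fraction $CZ^{-1/4}$ of the energy of any cellwise periodic function. Apply this to $u$ and to the truncated version of $\sum1_QW_+h_Q$. The truncated operator is bounded, so the first estimate follows.

For the second term, each cell contains whole periods. So $u-\sum1_Q\sigma_e(h_Q)$ is the $x_1$-derivative of a function of norm at most $CZ^{-\ell}\|u\|$. Since $\|W_-\partial_{x_1}\|\le CZ^{\ell-3/4}$, (10) follows.

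Let $\Phi_\ell$ collect the features on the paths associated with $\mathcal P^\ell$, with $\Phi_0u=\chi*u$. Then $\|\Phi_{\ell-1}u-\Phi_{\ell-1}u'\|\le\|W_-(u-u')\|$. Now let $u\ge0$ be a function of $\beta_1,\dots,\beta_\ell$. Iterate the first estimate in (10) through at most $L$ layers, and then use the second. This gives

$$\big\|\Phi_\ell u^\#-\big(\Phi_{\ell-1}(|G_\ell u|_q^\#)\big)_{q\in\mathcal P}\big\|\le CL^{3/2}Z^{-1/8}\|u^\#\|\le CZ^{-1/16}\|u^\#\|.$$

Add these errors for $\ell=M,\dots,1$. By Lemma 1 and $p_\ell\ge Z^{-1/100}$, the coordinates of $\mathcal Sf$ outside $\mathcal P^M$ carry at most a fraction $CMZ^{-1/100}$ of its energy. This proves the first assertion.

All cells have sides at least $cZ^{-M-1}$, so $\|T_yf^\#-f^\#\|^2\le C|y|Z^{M+1}\|f^\#\|^2$. Averaging over $|y|\le1/R$ bounds the energy at frequencies $|\xi|\ge R$ by $CZ^{-1}\|f^\#\|^2$. ∎

## Appendix F. Proof of Theorem 3

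Put $h_\theta=h_{1/2,\theta}$ and $\pi(\theta)=(2\|g_\lambda*h_\theta\|)_\lambda$. This is a unit vector in $\ell^2$, and each coordinate tends to 0 as $\theta\to0$. So there is $\theta_*>0$ with $\|\pi(\theta)-\pi(1)\|\ge1$ for $\theta\le\theta_*$.

The sequence $(1-\varepsilon)^i$ passes $\theta_*$ within $C/\varepsilon$ steps. By the triangle inequality, there are $\theta=(1-\varepsilon)\theta'$ and $\theta'$ in $[\theta_*/2,1]$ with $\|\pi(\theta)-\pi(\theta')\|\ge c\varepsilon$.

The vectors $\sigma=\sqrt2\sigma(h_\theta)$ and $\sigma'=\sqrt2\sigma(h_{\theta'})$ have norm 1. Group the paths by their first index and apply Cauchy–Schwarz:

$$0\le\langle\sigma,\sigma'\rangle\le\tfrac12+\tfrac12\langle\pi(\theta),\pi(\theta')\rangle\le1-c\varepsilon^2 .$$

Choose $M\asymp\varepsilon^{-2}$ with $(1-c\varepsilon^2)^M\le1/2$, and $Z\asymp M^{400}$. Take $f=\beta_1\cdots\beta_M$ and the geometry with all $p_\ell=1/2$ and all $\theta_\ell=\theta$, including $\theta_0$.

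Let $\tau_*(x)=x_1\eta(x)e_1$, where $\eta\in C_c^\infty$ equals 1 on $[0,1]^d$. Then $F_{\varepsilon\tau_*}f^\#$ is the realization of $f$ in the same geometry with $\theta'$ in place of $\theta$. The two cascades have outputs $2^{-M/2}\sigma^{\otimes M}$ and $2^{-M/2}\sigma'^{\otimes M}$.

Let $a,a'$ be the two functions $\chi*1_{Q_0}$. Since $\hat\chi(0)\ne0$, we have $\|a\|\ge c$, and

$$\|\sigma^{\otimes M}\otimes a-\sigma'^{\otimes M}\otimes a'\|^2\ge\|a\|^2+\|a'\|^2-\|a\|\|a'\|\ge c .$$

Also $\|f^\#\|\asymp2^{-M/2}$. Lemma 2 now gives the lower bound for $f^\#$. By non-expansiveness it also holds for the band-limited approximation, for which $\log R\le CM\log M$.

Suppose the bank is smooth band-limited. Fix $k_0$ such that $\hat\chi$ vanishes for $|\xi|\ge2^{k_0}$. Atoms with $j\le0$ then annihilate all functions of period at most $2^{-k_0}$. Apply the periodic form of (4) to $h=h_\theta(2^{k_0}\cdot)$ and sum over $j$:

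$$\sum_q|q|\,\sigma_q(h_\theta)^2\le\sum_{n\ge1}\|U^nh\|^2\le C\sum_\xi\log(2+|\xi|)|\hat h(\xi)|^2\le C .$$

Here $|q|$ is the length of $q$, and the same bound holds for $\theta'$. By Markov's inequality, paths of total length above $N$ carry at most a fraction $CM/N$ of the energy of either tensor product. They may be discarded once $N$ is a large multiple of $M$. ∎

## Appendix G. Proof of Theorem 4

We construct a signal $f$ and a direction $y$ along which every modulus in the cascade acts linearly. We then find a deformation that pushes $f$ along $y$ at many scales at once.

For independent bits, let $\mathbb E_j$ denote averaging over $\beta_j$. A *reduction* is an operator $\mathcal D=\prod_{j>\ell}D_j$ with $D_j\in\{\mathbb E_j,\partial_j\}$. It is *complete* if it acts on all bits. Let $n$ be large, and put $\nu=2^n$, $J=n^2$, and $B=(n+1)(J+1)$.

### 1) One block of bits

**Lemma 3.** *There are $w\asymp n^6$, $K\asymp n^7$, and a power of two $p\asymp1/w$ with the following property. Let $\beta_{-K-1},\dots,\beta_0$ be independent bits, all fair except that $\mathbb P(\beta_0=1)=p$. Let $I_k$ be the event that all bits preceding $\beta_k$ equal 1. There are functions $r_0,\dots,r_B\ge0$ of these bits, vanishing when $\beta_{-K-1}=0$, and a unimodular function $s$ such that:*

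*(a) $\mathcal Dr_b\ge0$ for every reduction $\mathcal D$. If $\mathcal D$ is complete or contains some $\partial_j$, then $|\mathcal D(sr_b)|\le\mathcal Dr_{b+1}$ for $b<B$.*

*(b) $\langle r_{b+1},r_{b'+1}\rangle\le(1+C\nu^{-2})\langle r_b,r_{b'}\rangle$ for $b,b'<B$.*

*(c) $p\,\mathbb E\big[1_{I_0}\operatorname{Im}\big((sr_b)|_{\beta_0=0}\,\overline{(sr_{b'})|_{\beta_0=1}}\big)\big]\ge cw^{-1}\langle r_b,r_{b'}\rangle$.*

*Proof.* Let $\rho=2^{-1/2}$ and

$$H_\pm(z)=\frac{z\mp\rho}{1\mp\rho z},\qquad m_\pm(z)=\frac{\rho}{1\mp\rho z}.$$

These act on bounded sequences, with $z$ interpreted as the shift $(zu)_k=u_{k+1}$. Put $\zeta=e^{-1/w}$, $\gamma_k=\zeta^{|k|}$, and

$$u^b=H_+^{B-b}H_-^b\,\gamma,\qquad\text{so that}\qquad H_-u^b=H_+u^{b+1}.$$

Let $H$ be a product of at most $B+1$ factors $H_\pm$ and at most one factor $m_\pm$. Since $|H_\pm|=1$ on the unit circle, $|H|\le C$ on $|z|=1+1/B$. Its Taylor coefficients are thus bounded by $C(1+1/B)^{-j}$. Using $|\gamma_{k+j}-\gamma_k|\le(e^{j/w}-1)\gamma_k$, we get

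$$(H\gamma)_k=H(1)\gamma_k\big(1+O(B^2/w)\big).$$

Note that $H_\pm(1)=1$ and $m_+(1)>m_-(1)>0$. If $w$ is at least a large multiple of $B^2$, then $u^b$, $H_\pm u^b$, and $m_\pm u^b$ are positive and comparable to $\gamma$, and $m_-u^b\le m_+u^{b+1}$.

For $k\ge0$, $u^b_k$ is exactly a multiple of $\zeta^k$. Hence $A_b:=(m_+u^b)_0\asymp1$ satisfies

$$A_{b+1}=\mu A_b,\qquad(m_-u^b)_0=A_b\cos\phi,$$

where

$$\mu=\frac{H_-(\zeta)}{H_+(\zeta)},\qquad\cos\phi=\frac{1-\rho\zeta}{1+\rho\zeta},\qquad0<\phi<\frac\pi2 .$$

Here $\sin2\phi\ge c$, and $\mu-1\asymp1/w$ because $H_+'(1)>H_-'(1)$. By continuity in $w$, we can choose $w\asymp B^2$ and a power of two $p\asymp1/w$ such that $X=1/(4p(1-p))$ satisfies

$$X-1=\frac{\sin^2\phi}{\mu^2-1},\qquad\text{that is,}\qquad X-\cos^2\phi=\mu^2(X-1). \tag{11}$$

Put $K=\lceil nw\rceil$ and define $r_b$ and $s$ as follows.

- Off $I_{-K}$: $r_b=0$ and $s=1$.
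- On $I_k\setminus I_{k+1}$, for $-K\le k<0$: $r_b=u_k^b/\sqrt{\mathbb P(I_{k+1})}$ and $s=(-1)^k$.
- On $I_0\cap\{\beta_0=1\}$: $r_b=A_b/(2p\sqrt{\mathbb P(I_0)})$ and $s=e^{-i\phi}$.
- On $I_0\cap\{\beta_0=0\}$: $r_b=A_b/(2(1-p)\sqrt{\mathbb P(I_0)})$ and $s=e^{i\phi}$.

Both $r_b$ and $sr_b$ lie in the span of the orthonormal Haar system formed by $1$ and the normalized functions $1_{I_k}(\beta_k-\mathbb E\beta_k)$.

Consider a function in this span with value $u_k/\sqrt{\mathbb P(I_{k+1})}$ on $I_k\setminus I_{k+1}$. Let $m_k$ be its integral over $I_k$ divided by $\sqrt{\mathbb P(I_k)}$. For $k<0$ we have $m_k=\rho(u_k+m_{k+1})$, and the $k$-th Haar coefficient is $\rho(m_{k+1}-u_k)$. Starting from $k=0$, we find $m_k=(m_+u^b)_k$ for $r_b$ and $m_k=(-1)^k(m_-u^b)_k$ for $sr_b$, when $-K\le k\le0$. The coefficients are therefore:

| Basis function | Coefficient of $r_b$ | Modulus of coefficient of $sr_b$ |
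|---|---|---|
| $k=0$ | $A_b\sqrt{X-1}$ | $A_b\sqrt{X-\cos^2\phi}$ |
| $-K\le k<0$ | $(H_+u^b)_k$ | $(H_-u^b)_k$ |
| $k=-K-1$, and $1$ | $\rho(m_+u^b)_{-K}$ | $\rho(m_-u^b)_{-K}$ |

The phases of the coefficients of $sr_b$ do not depend on $b$. In the first two rows, their moduli equal the coefficients of $r_{b+1}$, by (11) and $H_-u^b=H_+u^{b+1}$. In the last row they are smaller, and both are $O(\zeta^K)=O(\nu^{-1})$. Since $\langle sr_b,sr_{b'}\rangle=\langle r_b,r_{b'}\rangle\asymp w$, this proves (b).

A reduction whose largest differenced index is $k$ annihilates all basis functions except the $k$-th, which it maps to a non-negative function. A reduction without differences preserves positivity, and is the mean if it is complete. This proves (a).

Finally, the left side of (c) equals $pXA_bA_{b'}\sin2\phi\ge c$. ∎

### 2) Many blocks

Concatenate $\nu$ independent blocks, for a total of $M=\nu(K+2)$ bits. Identify the monomial $\prod_iO_i^{b_i}$ with the function $\bigotimes_ir_{b_i}$. For an interval $I\subseteq\{1,\dots,\nu\}$, put $O_I=\prod_{i\in I}O_i$. Define

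$$P_J(x)=\sum_{j=0}^Je^{-j/n}x^j,\qquad F=\prod_IP_J(O_I),\qquad F'=\prod_IP_{J+1}(O_I),\qquad\delta=s^{\otimes\nu}F,$$

with products over the $2\nu-1$ dyadic intervals. All exponents are at most $B$. This use of dyadic intervals is borrowed from the binary-tree mechanism in differential privacy [18].

First,

$$\|F'\|\le C\|F\|. \tag{12}$$

To see this, replace one factor at a time, and let $H$ be the product of the other factors. By (b) and positivity,

$$\|O_I^{J+1}H\|\le C\|H\|\le C\|P_J(O_I)H\|.$$

Each replacement thus increases the norm by a factor of at most $1+Ce^{-n}$, and $\nu e^{-n}\le1$.

Second, for every reduction $\mathcal D$,

$$|\mathcal D\delta|\le e\,\mathcal DF'. \tag{13}$$

Indeed, $\mathcal D$ is complete on a terminal segment of blocks, acts partially on at most one more block, and leaves the others untouched. Use (a) on the complete blocks, and on the partial block if a difference occurs there. On the remaining blocks use $|\mathcal D(sr_b)|\le\mathcal Dr_b$. This gives $|\mathcal D\delta|\le\mathcal D(O_IF)$ for a terminal segment $I$.

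Such a segment is a disjoint union of at most $n$ dyadic intervals. Since $xP_J(x)\le e^{1/n}P_{J+1}(x)$ coefficientwise, $O_IF\le eF'$ coefficientwise. Together with $\mathcal Dr_b\ge0$, this proves (13).

For an angle $\vartheta$ to be chosen, set

$$f=2eF'+\operatorname{Re}(e^{i\vartheta}\delta),\qquad y=\operatorname{Im}(e^{i\vartheta}\delta).$$

By (12) and (13),

$$\|f\|\asymp\|F\|,\qquad\|y\|\le\|F\|,\qquad|\mathcal Dy|\le\mathcal Df\ \text{ for every reduction }\mathcal D. \tag{14}$$

### 3) The deformation

Let $\beta^{(i)}_k$ be the bits of block $i$, let $I_0^{(i)}$ be its event $I_0$, and put $\alpha_i=\beta^{(i)}_{-K-1}$. Define

$$\Delta_i=\alpha_1\cdots\alpha_i\,1_{I_0^{(i)}}\frac{\beta_0^{(i)}-p}{1-p},\qquad V=\sum_{i\le\nu}\Delta_i+\sum_{i<\nu}\Delta_i(1-2\alpha_{i+1}).$$

This is a sum of martingale differences. It also equals $\sum_{i<\nu}2\Delta_i(1-\alpha_{i+1})+\Delta_\nu$, in which at most one term is non-zero. So $|V|\le2$.

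Renumber the bits $1,\dots,M$, and put $V_\ell=\mathbb E[V\mid\beta_1,\dots,\beta_\ell]$. Take $t=\nu^{-4}$, $Z=\nu^{1200}$, and the geometry with all $\theta_\ell=1$ and $p_\ell=\mathbb P(\beta_\ell=1)$. Regard $V$ as a step function on $[0,1]$, extended by zero, and define

$$\Upsilon(x_1)=\int_0^{x_1}(1+tV),\qquad\tau(x)=(x_1-\Upsilon^{-1}(x_1))e_1 .$$

Then $\|\tau\|_\infty+\|D\tau\|_\infty\le Ct$, and $\Upsilon$ maps $[0,1]$ onto itself. The function $F_\tau f^\#$ is the realization of $f$ in the geometry

$$\theta_\ell^t=1+tV_{\ell-1},\qquad p_\ell^t=p_\ell\frac{1+t(V_\ell)_{(1)}}{1+tV_{\ell-1}}=p_\ell+t\dot p_\ell+O(t^2),$$

where $\dot p_\ell=p_\ell((V_\ell)_{(1)}-V_{\ell-1})$. Write $G_\ell^t$ and $\mathcal S^t$ for its cascade. All norms of functions of the bits refer to the undeformed law.

Define the *gain*

$$\mathcal G=\sum_\ell\mathbb E\Big[\dot p_\ell\,\partial_\ell f\,\frac{y_{(1)}+y_{(0)}}2\Big],$$

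where the restrictions in the $\ell$-th term refer to $\beta_\ell$. Its average over $\vartheta$ is

$$\tfrac12\sum_\ell\mathbb E\big[\dot p_\ell\operatorname{Im}(\delta_{(0)}\overline{\delta_{(1)}})\big].$$

Only the first and last bits of the blocks have $\dot p_\ell\ne0$. At a first bit, $\delta_{(0)}=0$. At the last bit of block $i$, we have $\dot p_\ell=p1_{I_0^{(i)}}$ on the support of $F$. Expanding $F$ into monomials and using (c), we see that this bit contributes at least $cw^{-1}\|F\|^2$. We can therefore fix $\vartheta$ with

$$\mathcal G\ge c\nu w^{-1}\|F\|^2. \tag{15}$$

### 4) Variation of the cascade

We first claim that, for every value of the preceding bits,

$$\|\sigma(h_{p_\ell^t,\theta_\ell^t})-\sigma(h_{p_\ell,1})\|\le Cnt. \tag{16}$$

Realize the function $\beta_1$ in the two corresponding one-generation geometries, each consisting of $Z$ periods. The realizations differ by a piecewise linear deformation whose displacement and Lipschitz constant are $O(t)$. Corollary 1, applied to the band-limited approximation in Lemma 2, bounds their feature distance by $Ct\log Z+CZ^{-1/2}$. The two functions $\chi*1_{Q_0}$ differ by $O(t)$ and have norm comparable to 1. Lemma 2 now gives (16).

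Put $\eta=Cn/\sqrt p$, which is polynomial in $n$. Since $\|\partial_\ell u\|\le Cp^{-1/2}\|u\|$, (16) gives $\|G_\ell^t-G_\ell\|\le\eta t$. By polarization, Lemma 1, and (16),

$$\sum_{q\ne e}\sigma_q(h_{p_\ell,1})\sigma_q(h_{p^t_\ell,\theta_\ell^t})=p_\ell(1-p_\ell)+\tfrac12(1-2p_\ell)\,t\dot p_\ell+O(n^2t^2).$$

Combine this with the identity $\mathbb E_\ell v+\frac12(1-2p_\ell)\partial_\ell v=\frac12(v_{(1)}+v_{(0)})$. For real $u,v$ we obtain

$$\langle G_\ell v,(G_\ell^t-G_\ell)u\rangle=t\,\mathbb E\Big[\dot p_\ell\,\partial_\ell u\,\frac{v_{(1)}+v_{(0)}}2\Big]+O(\eta^2t^2)\|u\|\|v\|. \tag{17}$$

Starting from $f_M=f_M^t=f$ and $y_M=y$, define

$$f_{\ell-1}=G_\ell f_\ell,\qquad y_{\ell-1}=G_\ell y_\ell,\qquad f^t_{\ell-1}=|G_\ell^tf_\ell^t|,\qquad d_\ell=f_\ell^t-f_\ell .$$

Each component of $(f_\ell,y_\ell)$ is a non-negative multiple of some $(\mathcal Df,\mathcal Dy)$. By (14), $|y_\ell|\le f_\ell$. In particular $f_0=\mathcal Sf$.

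Since $M\eta t\le1$, induction shows that $d_\ell$ and $E_{\ell-1}=G_\ell^tf_\ell^t-f_{\ell-1}$ have norm at most $CM\eta t\|F\|$. For real numbers with $|v|\le u$ we have

$$|v|\,\big(|u+E|-(u+E)\big)\le E^2/2 .$$

So the modulus can be dropped at quadratic cost:

$$\langle y_{\ell-1},d_{\ell-1}\rangle=\langle y_\ell,d_\ell\rangle+\langle G_\ell y_\ell,(G_\ell^t-G_\ell)f_\ell\rangle+O(M^2\eta^2t^2)\|F\|^2 .$$

The isometries $G_j$, $j>\ell$, act only on later bits. Hence the main term of (17) is the same for $(f_\ell,y_\ell)$ as for $(f,y)$. Summing over $\ell$ gives

$$\langle y_0,\mathcal S^tf-\mathcal Sf\rangle=t\mathcal G+O(M^3\eta^2t^2)\|F\|^2 .$$

Here $M^3\eta^2t\to0$ as $n\to\infty$. By (14) and (15),

$$\|\mathcal S^tf-\mathcal Sf\|\ge c\,\nu n^{-6}t\,\|f\|. \tag{18}$$

### 5) Conclusion

The errors in Lemma 2 are $O(M\nu^{-6})\|f\|=o(t)\|f\|$. Thus (18) yields a real function $\tilde f\in L_R^2$, with $\log R\le C\nu n^8$, such that

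$$\|\Phi(F_\tau\tilde f)-\Phi(\tilde f)\|\ge c\,\nu n^{-6}t\,\|\tilde f\|.$$

Given a large bandwidth, take the largest $n$ that it permits. Since $\|\tau\|_\infty+\|D\tau\|_\infty\le Ct$, the first assertion follows.

For the second, note that $\|\nabla F_\tau\tilde f\|\le CR\|F_\tau\tilde f\|$. Apply (5) with $i=5n$ to $\tilde f$ and to $F_\tau\tilde f$. The layers beyond $C\nu n^9$ then contribute $o(t)\|\tilde f\|$. Taking the largest $n$ with $C\nu n^9\le N$ gives the factor $cN/\log^{15}N$. ∎
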